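\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{emp}[thm]{\kern-4pt}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Number fields without new points]{Number fields over which no curve\\ of genus $g$ has a new point}
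\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $g\geq 2$. Liu and Lorenzini asked whether every finite extension $L/K$ is the residue field of a closed point on some curve of genus $g$ over $K$, and proved this when $[L:K]\leq 4g+6$. We deduce a negative answer, for every $K$ and every $g\ge 2$, from Lang's conjectures, whose proof has recently been announced. When $d$ is large in terms of $g$, the field defined by almost every monic polynomial of degree $d$ occurs on no curve of genus $g$, and the same holds for almost every Kummer extension $K(\sqrt[d]{b})$. When $K$ has a place above $2$ with large residue field, such extensions exist in every degree $d\geq 60g$, so that the bound $4g+6$ has the correct order of magnitude.

\vspace*{.3cm}
\noindent{\tiny KEYWORDS} New point, moduli of pointed curves, general type, Lang's conjectures.

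\noindent{\tiny MATHEMATICS SUBJECT CLASSIFICATION: 11G30, 11G35, 14G05, 14H10}
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $L/K$ be a finite separable extension. A smooth projective geometrically connected curve $X/K$ has a \emph{new point over $L$} if one of its closed points has residue field $K$-isomorphic to $L$.

Liu and Lorenzini \cite{LL} asked whether, given $L/K$ and $g\geq 1$, some curve of genus $g$ over $K$ has a new point over $L$. They showed that this is so when $K$ is finite or large. They also showed it for $[L:K]\leq 4g+6$ when $K$ is any infinite field of characteristic different from $2$. The main case left open is that of number fields. Since local fields are large, the question has no local obstruction there.

In this article we answer the question over number fields for all $g\geq 2$. We use the following two statements conjectured by Lang, and refer to them together as (L).
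\begin{enumerate}
\item[(L1)] \emph{On a variety of general type and positive dimension over a number field, the rational points are not Zariski dense.}
\item[(L2)] \emph{A complex variety of general type has a dense open subset $U$ such that every subvariety meeting $U$ is of general type.}
\end{enumerate}
A proof of both has been announced in \cite{OAI}, Theorem C and Theorem 14.1. A second proof of (L1) has been announced by Alp\"oge and a collaborator (see the introduction of \cite{GHX}). Granting \cite{OAI}, the two theorems below are unconditional. Since that work is very recent and we have not verified it, we record (L) as a hypothesis wherever it is used.

\medskip
\noindent
{\bf Theorem (see \ref{thm.main} and \ref{cor.main}).} {\it Assume {\rm (L)}. For each $g\geq 2$ there is an integer $d_0(g)$ such that the following hold for every number field $K$ and every $d\geq d_0(g)$.
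\begin{enumerate}[\rm (a)]
\item For almost all monic $f\in\cO_K[x]$ of degree $d$, no curve of genus $g$ over $K$ has a new point over the field $K[x]/(f)$.
\item For almost all $b\in \cO_K$, no curve of genus $g$ over $K$ has a new point over $K(\sqrt[d]{b})$.
\end{enumerate}}

\medskip
It is observed in \cite{LL}, 4.1, following Caporaso, Harris and Mazur \cite{CHM}, that Lang's conjectures allow only finitely many curves of genus $g$ with a new point over a given $L$ of large degree. That argument yields no $L$ for which the number of curves is zero. Part (b) shows that the construction of new points over Kummer extensions in \cite{LL}, 4.2, has no analogue in characteristic $0$. This was asked in \cite{LL}, 4.3.

For a \emph{fixed} curve, extensions without new points are studied by Mazur and Rubin \cite{MR} and by Viray and Vogt \cite{VV}. Khawaja and Siksek \cite{KS1} conjecture that a fixed curve of genus at least $2$ has no new point over almost all fields of a given degree, ordered by discriminant, and deduce some cases from the $abc$ conjecture \cite{KS2}. We order fields by a defining polynomial and need the degree to be large, but one exceptional set of density zero serves for all curves of genus $g$ at once.

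Our second theorem locates the degree at which the answer changes.

\medskip
\noindent
{\bf Theorem (see \ref{thm.linear}).} {\it Assume {\rm (L)}. For each $g\geq 2$ there is an integer $f_0(g)$ with the following property. Let $K$ be a number field with a place above $2$ of residue degree at least $f_0(g)$, and let $d\geq 60g$. Then for a positive proportion of the monic $f\in \cO_K[x]$ of degree $d$, no curve of genus $g$ over $K$ has a new point over the field $K[x]/(f)$.}

\medskip
This applies for instance to $K=\Q(\zeta_N)$ for all large odd $N$. Over such a field, the least degree of an extension which occurs on no curve of genus $g$ lies between $4g+7$ and $60g$. The construction of \cite{LL}, which Suresh \cite{Sur} identified as a twist of that of Mestre and Shioda, is thus optimal over number fields up to a constant factor.

A new point of degree $d$ gives a rational point on a twist of the moduli space $M_{g,d}$. In Section \ref{sec.large} we show, without (L), that every subvariety of $M_{g,d}$ of dimension at least $15g-2$ is of general type. With (L2), this splits $M_{g,d}$ into a closed part of dimension at most $15g-3$, empty when $d$ is large, and an open part all of whose subvarieties are of general type. Almost all twists of the open part have no rational point, by the results of Section \ref{sec.fibers}. The closed part is too small to account for all wildly ramified extensions of a large $2$-adic field (\ref{pro.dyadic}). As a by-product we obtain, without (L), Conjecture 1.1 of \cite{LL}, which asks for an example over some field (\ref{pro.generic}).

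We do not obtain explicit values for $d_0(g)$ or $f_0(g)$. In particular, we have no linear bound when $K=\Q$. The case $g=1$ remains open. It should behave differently, since the Parity Conjecture implies that part (a) of the first theorem fails for $g=1$ (\ref{pro.parity}).

\begin{convention}
Varieties are integral, subvarieties are locally closed, and a point is of general type. Number fields are embedded in $\C$. A scheme of finite type over a subfield of $\C$ is \emph{totally of general type} if all subvarieties of its base change to $\C$ are of general type. Densities in $\cO_K^m$ are computed in the cubes $[-H,H]^N$ for a fixed isomorphism $\cO_K^m\cong \Z^N$. \emph{Almost all} means outside a set of density zero, and \emph{positive proportion} means positive lower density.
\end{convention}

\section{Extensions of large degree}\label{sec.main}

Fix $g\geq 2$. In this section we treat extensions given by a polynomial with parameters. Let $K$ be a number field and write $t=(t_1,\dots,t_m)$. We say that a polynomial $F(t,x)\in K[t][x]$, monic in $x$, is \emph{of unirational type} if it is irreducible over $\C(t)$ and its splitting field over $\C(t)$ is unirational over $\C$. For $b\in K^m$, put $L_b:=K[x]/(F(b,x))$. By Hilbert's Irreducibility Theorem (\cite{Ser}, Chapter 13), $L_b$ is a field for almost all $b\in\cO_K^m$.

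\begin{theorem}\label{thm.main}
Assume {\rm (L)}. There is an integer $d_0(g)$ such that the following holds. Let $K$ be a number field, and let $F\in K[t][x]$ be of unirational type and of degree $d\geq d_0(g)$ in $x$. Then for almost all $b\in\cO_K^m$, no curve of genus $g$ over $K$ has a new point over $L_b$.
\end{theorem}

The proof is given in \ref{proof.main}. We first record the two main cases.

\begin{corollary}\label{cor.main}
Assume {\rm (L)}, and let $d\geq d_0(g)$. The conclusion of {\rm \ref{thm.main}} holds for
$$F=x^d+t_1x^{d-1}+\dots+t_d\qquad\text{and}\qquad F=x^d-t_1.$$
In both cases one obtains infinitely many non-isomorphic extensions of $K$ over which no curve of genus $g$ has a new point.
\end{corollary}

\begin{proof}
Both splitting fields are purely transcendental over $\C$. Since $F$ is absolutely irreducible, the $b$ for which $F(b,x)$ has a root in a given number field form a thin set, which has density zero.
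\end{proof}

\begin{emp}\label{twist}
Let $d\geq 2g+3$. In characteristic $0$, a non-trivial automorphism of a curve of genus $g$ has at most $2g+2$ fixed points. Hence $M_{g,d}$ is a fine moduli scheme, quasi-projective over $\Q$. The group $S_d$ acts on it. The stabilizer of a geometric point $(X,P_1,\dots,P_d)$ embeds in $\operatorname{Aut}(X)$, and so has order at most $84(g-1)$.

Let $\Lambda$ be an \'etale algebra of degree $d$ over a field $k$ of characteristic $0$. Let $T_\Lambda$ be the $S_d$-torsor over $k$ of orderings of the geometric points of $\Spec\Lambda$. A closed immersion of $\Spec \Lambda$ in a curve of genus $g$ over $k$ defines an $S_d$-equivariant morphism $T_\Lambda\to M_{g,d}$. Its image is a single geometric orbit.

Let $E_d\subset M_{g,d}$ be the Zariski closure of the union of all complex subvarieties which are not of general type. It is stable under $S_d$. It is also stable under $\operatorname{Aut}(\C)$, and so is defined over $\Q$. Its complement $U_d$ is totally of general type. An equivariant morphism $T_\Lambda\to M_{g,d}$ lands either in $E_d$ or in $U_d$.
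\end{emp}

\begin{proposition}\label{pro.special}
Assume {\rm (L2)}. Then $\dim E_d\leq 15g-3$ for all $d\geq 2g+3$, and $E_d$ is empty for all large $d$.
\end{proposition}

\begin{proof}
In each irreducible component of $E_d$, the subvarieties which are not of general type are dense. By (L2), no component is of general type, and the bound on the dimension follows from Theorem \ref{thm.large}.

The second assertion follows by the descending induction of \cite{CHM}. Let $a:=17g+1$ and $D_a:=E_a$. For $2g+3\leq j<a$, let $D_j\subset M_{g,j}$ be the constructible set of points over which the forgetful map $D_{j+1}\to M_{g,j}$ has an infinite fiber. The dimension drops at each of these $15g-2$ steps, so $D_{2g+3}$ is empty. Let $N$ bound the cardinalities of the finite fibers of all these maps.

Let $d>N+a$, and suppose that a subvariety $W\subset M_{g,d}$ is not of general type. For $j\geq 2g+3$, the fibers of $M_{g,j+1}\to M_{g,j}$ are open subsets of curves of genus $g$. A variety which dominates a variety of general type, with general fibers whose components are of general type, is itself of general type \cite{Vie}. Hence the closure of the image of $W$ under any forgetful map to $M_{g,a}$ is not of general type, and lies in $E_a$.

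Pick $(X,P_1,\dots,P_d)\in W$. We have just shown that every $a$-tuple of distinct marked points gives a point of $D_a$. If every $(j+1)$-tuple gives a point of $D_{j+1}$, then the fiber of $D_{j+1}$ over any $j$-tuple has at least $d-j>N$ elements, so every $j$-tuple gives a point of $D_j$. This contradicts $D_{2g+3}=\emptyset$.
\end{proof}

\begin{proposition}\label{pro.open}
Assume {\rm (L)}. Let $F\in K[t][x]$ be of unirational type and of degree $d\geq 2g+3$. Suppose that its Galois group $G$ over $\C(t)$ has order greater than $84(g-1)$. Then for almost all $b\in\cO_K^m$ there is no equivariant morphism $T_{L_b}\to U_d$.
\end{proposition}

\begin{proof}
Let $B\subset \A^m_K$ be the complement of the discriminant locus of $F$, and let $T\to B$ be the $S_d$-torsor of orderings of the roots. Consider
$$\pi\colon Y:=(U_d\times_\Q T)/S_d\longrightarrow B\subset\A^m_K.$$
The $K$-points of the fiber over $b\in B(K)$ are the equivariant morphisms $T_{L_b}\to U_d$. Every non-empty complex fiber is isomorphic to $U_d$, and so is totally of general type.

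A rational section of $\pi$ over $\C$ would give an equivariant rational map $T_\C\dashrightarrow U_d$. A component of $T_\C$ is unirational, with stabilizer $G$. Its image would be both unirational and of general type, hence a point. This point would be fixed by $G$, contradicting the bound in \ref{twist}. Thus $\pi$ has no rational section over $\C$, and Theorem \ref{thm.fibers} applies.
\end{proof}

\begin{emp}\label{proof.main}
\emph{Proof of Theorem} \ref{thm.main}. By \ref{pro.special}, we can choose $d_0(g)>84(g-1)$ such that $U_d=M_{g,d}$ for all $d\geq d_0(g)$. The group $G$ is transitive, so $|G|\geq d$. The theorem now follows from \ref{pro.open} and \ref{twist}. \qed
\end{emp}

\section{A linear bound}\label{sec.linear}

When $K$ has a suitable place above $2$, we do not need $E_d$ to be empty. The bound on its dimension suffices.

\begin{theorem}\label{thm.linear}
Assume {\rm (L)}, and let $g\geq 2$. There is an integer $f_0(g)$ such that the following holds. Let $K$ be a number field with a place $v$ above $2$ of residue degree at least $f_0(g)$, and let $d\geq 60g$. Then a positive proportion of the monic $f\in\cO_K[x]$ of degree $d$ define a field $K[x]/(f)$ over which no curve of genus $g$ over $K$ has a new point.
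\end{theorem}

The proof, given in \ref{proof.linear}, uses the subgroup of $S_d$ generated by disjoint transpositions, as in the lower bound of Buhler and Reichstein for essential dimension \cite{BR}. K\"onig and Neftin \cite{KN} show that two parameters suffice to describe the local extensions with a given group at all but finitely many places. This is why we work at a wild place.

\begin{proposition}\label{pro.dyadic}
Let $E$ be a quasi-projective $\Q$-scheme of dimension at most $m$. Let $A=\{\pm1\}^n$ act on $E$, with geometric stabilizers of order at most $2$. Assume that $n\geq 2m+4$. Then over every finite extension $k/\Q_2$ of sufficiently large residue degree, there is an $A$-torsor with no equivariant morphism to $E$.
\end{proposition}

\begin{proof}
Let $k/\Q_2$ be finite, with uniformizer $\varpi$ and residue field $\F$. For $u\in\cO_k$, define $\bar u,u'\in\F$ by
$$u\equiv[\bar u]+\varpi[u']\pmod{\varpi^2},$$
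where brackets denote Teichm\"uller representatives. Let $c$ be the residue of $2/\varpi$. Then
$$(uw)'=\bar uw'+u'\bar w,\qquad (u+w)'=u'+w'+c\sqrt{\bar u\bar w}.\eqno(*)$$
The second formula is obtained by squaring the congruence $[\sqrt{\bar u}]+[\sqrt{\bar w}]\equiv[\sqrt{\bar u+\bar w}] \pmod\varpi$. By the first, there is a homomorphism $\ell\colon k^*\to(\F,+)$ with $\ell(\varpi)=0$ and $\ell(u)=u'/\bar u$ for units $u$. It vanishes on squares.

Suppose that the proposition fails for a sequence of fields whose residue degrees tend to infinity. Let $\cK$ be a non-principal ultraproduct of these fields. It is a valued field, and we keep the notation $\varpi$, $\F$, $u'$ and $\ell$ for the induced objects. The formulas $(*)$ still hold, and $\F$ is an uncountable perfect field of characteristic $2$. For $a\in(\cK^*)^n$, let $T_a$ be the $A$-torsor defined by $y_i^2=a_i$. The assertion that every $T_a$ maps equivariantly to $E$ is of first order, so it holds over $\cK$.

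Choose $x_1,\dots,x_n\in\F$ algebraically independent over $\F_2$, and let $a_i:=1+\varpi[x_i]$. Then $\ell(a_i)=x_i$. An equivariant morphism $T_a\to E$ gives a $\cK$-point of $E/A$. The residue field $M_0\subset\cK$ of its image has transcendence degree at most $m$ over $\Q$. The reduced fiber of $E\to E/A$ there is a torsor over $M_0$ under a quotient $A/A_0$ with $|A_0|\leq 2$, and it becomes $T_a/A_0$ over $\cK$. By Kummer theory, $\prod_{i\in I}a_i\in M_0^*\cK^{*2}$ for each subset $I$ which defines a character of $A$ trivial on $A_0$. So $\ell(M_0^*)$ contains the corresponding sums $\sum_{i\in I}x_i$. In particular, it contains $n-1$ algebraically independent elements.

Let $M:=M_0(\varpi)$. We obtain a contradiction by showing that $\ell(M^*)$ lies in a field of transcendence degree at most $2m+2$ over $\F_2$. Let $s$ be the transcendence degree of the residue field $\overline M$ of $M$, and let $r\geq 1$ be the rational rank of its value group $\Gamma$. Abhyankar's inequality for $M/\Q$ gives
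$$s+(r-1)\leq m+1.$$
Since $[\overline M:\overline M^2]\leq 2^s$, there are at most $s$ elements $z_j\in\cO_M$ whose residues generate $\overline M$ over $\overline M^2$. The group $\Gamma/2\Gamma$ has dimension at most $r$ over $\F_2$, and the class of $\varpi$ in it is not zero. So there are at most $r-1$ elements $w_j\in M^*$ which, together with $\varpi$, the units and the squares, generate $M^*$. Let $\F'$ be the algebraic closure in $\F$ of the field generated over $\overline M$ by the $z_j'$ and the $\ell(w_j)$. Its transcendence degree is at most $2s+r-1\leq 2m+2$.

By $(*)$, the set of $u\in\cO_M$ with $u'\in\F'$ is closed under sums and products. It contains the $z_j$, the squares, and the maximal ideal $\varpi\cO_M$. It is therefore all of $\cO_M$. Hence $\ell(M^*)\subset\F'$, as required.
\end{proof}

\begin{emp}\label{proof.linear}
\emph{Proof of Theorem} \ref{thm.linear}. By \ref{cor.main}, only the finitely many degrees $d$ with $60g\leq d<d_0(g)$ need to be considered, so we may fix $d$. Let $n:=\lfloor d/2\rfloor$, and let $A\subset S_d$ be generated by $(1\,2),\dots,(2n-1\ 2n)$.

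The stabilizers of $A$ on $M_{g,d}$ have order at most $2$. Otherwise some $(X,P_1,\dots,P_d)$ would have a group of automorphisms $(\Z/2\Z)^2$ permuting the marked points with orbits of size at most $2$. Each $P_i$ would be fixed by one of its three involutions, giving $d\leq 3(2g+2)$.

By \ref{pro.special}, we have $n\geq 30g\geq 2\dim E_d+4$. So if the residue degree of $v$ is large, \ref{pro.dyadic} provides $a\in (K_v^*)^n$ such that $T_a$ has no $A$-equivariant morphism to $E_d$. Put
$$\Lambda:=K_v^{\,d-2n}\times\prod_{i=1}^nK_v[y]/(y^2-a_i).$$
The torsor $T_\Lambda$ is induced from $T_a$, and so has no $S_d$-equivariant morphism to $E_d$.

The algebra $\Lambda$ is generated by one integral element. By Krasner's Lemma, the monic $f\in\cO_K[x]$ with $K_v[x]/(f)\cong\Lambda$ contain a full congruence class modulo a power of the prime ideal of $v$. For $f$ in this class and $L:=K[x]/(f)$, there is no equivariant morphism $T_L\to E_d$. For almost all $f$, the algebra $L$ is a field and, by \ref{pro.open}, there is no equivariant morphism $T_L\to U_d$. We conclude by \ref{twist}. \qed
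\end{emp}

\section{Fibers without rational points}\label{sec.fibers}

We prove here the statement used in \ref{pro.open}. This section is independent of the previous two.

\begin{theorem}\label{thm.fibers}
Assume {\rm (L)}. Let $K$ be a number field, and let $\pi\colon Y\to\A^m_K$ be a quasi-projective morphism, with $m\geq 1$. Suppose that the fiber over every complex point is totally of general type, and that $\pi$ has no rational section over $\C$. Then $\pi(Y(K))\cap\cO_K^m$ has density zero.
\end{theorem}

Whether rational points in all fibers force a section is a question of Graber, Harris, Mazur and Starr \cite{GHMS1}. Lemma \ref{lem.nolift} below is in the spirit of their theorem on sections over very general curves \cite{GHMS2}, but we need the curves to be rational. Our aim is to find a family of rational curves, stable under translation, over whose generic member $Y$ becomes totally of general type. The proof is completed in \ref{proof.fibers}.

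In the next three lemmas we work over $\C$. Call a quasi-projective morphism $Y\to\PP^m$ \emph{admissible} if its fibers are totally of general type and it has no rational section. A subvariety of $Y$ is \emph{horizontal} if it dominates $\PP^m$. Let $H_{m,e}$ be the variety of morphisms $\PP^1\to\PP^m$ of degree $e$. It is an open subset of a projective space over $\Q$.

\begin{lemma}\label{lem.pluri}
For each $N$ there is an integer $k\geq1$ with the following property. Let $Y\to\PP^m$ be admissible with $\dim Y\leq N$, and let $f\colon Z\to\PP^m$ be a smooth projective model of a horizontal subvariety. Then $|kK_{Z/\PP^m}|$ defines a dominant rational map $\psi\colon Z\dashrightarrow W$ such that $(\psi,f)$ is birational onto a closed subvariety $Z'\subsetneq W\times\PP^m$. If $m=1$, then $K_{Z/\PP^1}$ is big.
\end{lemma}

\begin{proof}
By the theorem of Hacon--McKernan, Takayama and Tsuji (\cite{HM}, 1.1), there is a $k$ such that the $k$-canonical map is birational for every smooth projective variety of general type of dimension at most $N$. By the theorem of Popa and Schnell (\cite{PS}, 1.4), the sheaf
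$$f_*\omega_Z^{\otimes k}\otimes\cO(k(m+1))=f_*\omega_{Z/\PP^m}^{\otimes k}$$
is generated by global sections. Hence $|kK_{Z/\PP^m}|$ restricts to the complete $k$-canonical system of a general fiber, connected or not. Therefore $(\psi,f)$ is generically injective. If $Z'$ were equal to $W\times\PP^m$, then $\{w\}\times\PP^m$ would give a rational section of $Y$ for general $w\in W$. When $m=1$, it follows that $Z'\to W$ is generically finite, so $K_{Z/\PP^1}$ is big.
\end{proof}

\begin{lemma}\label{lem.nolift}
Let $Y\to\PP^m$ be admissible. Then for all large $e$ and very general $\phi\in H_{m,e}$, the pull-back $\phi^*Y\to\PP^1$ is admissible.
\end{lemma}

\begin{proof}
Let $N:=\dim Y$, let $k$ be as in \ref{lem.pluri}, and put $c:=(2kN+1)N$. We show that any $e\geq c$ will do. Only the absence of sections needs proof.

Let $\overline Y\to\PP^m$ be a projective compactification of $Y$. The morphisms $\PP^1\to\overline Y$ which meet $Y$ and lift some $\phi\in H_{m,e}$ are parametrized by countably many varieties. Suppose that one of them, $H$, dominates $H_{m,e}$. Let $Z$ be a resolution of the closure of the image of $H\times\PP^1$. After shrinking $H$, we may assume that $H\to H_{m,e}$ is smooth and that we have a dominant morphism $u\colon H\times\PP^1\to Z$.

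Let $h\in H$ be general, with image $\phi$. By smoothness, the map
$$H^0(\PP^1,u_h^*T_Z)\longrightarrow H^0(\PP^1,\phi^*T_{\PP^m})$$
is surjective. Since $\phi^*T_{\PP^m}$ is globally generated, we get an exact sequence of vector bundles
$$0\longrightarrow\cN\longrightarrow u_h^*T_Z\longrightarrow\phi^*T_{\PP^m}\longrightarrow0.$$
As $u$ is dominant, $u_h^*T_Z$ is generically generated by global sections, and so its $H^1$ vanishes. Hence $H^1(\cN)=0$. Thus every summand of $\cN$ has degree at least $-1$, and
$$\deg u_h^*K_{Z/\PP^m}=-\deg\cN\leq N.$$

In the notation of \ref{lem.pluri}, the map $\gamma_h:=\psi\circ u_h$ is therefore given by binary forms of degree at most $kN$. Such a map is determined by its values at $2kN+1$ points. Choose general points $s_0,\dots,s_e\in\PP^1$. As $h$ varies, the tuples $(\gamma_h(s_i))_i\in W^{e+1}$ form a set of dimension at most $c$. Each $\phi(s_i)$ lies in the fiber of $Z'\to W$ over $\gamma_h(s_i)$, and this fiber has dimension at most $m-1$, since $\psi\circ u$ is dominant and $Z'\neq W\times\PP^m$. On the other hand, by interpolation, the tuples $(\phi(s_i))_i$ are dense in $(\PP^m)^{e+1}$. It follows that
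$$m(e+1)\leq c+(m-1)(e+1),$$
which contradicts $e\geq c$.
\end{proof}

\begin{lemma}\label{lem.basechange}
Assume {\rm (L2)}. Let $Y\to\PP^1$ be admissible, and let $k_0\subset\C$ be a countable field. Then there exist $j\geq 0$, integers $e_1,\dots,e_j\geq 1$, and a point $(\theta_1,\dots,\theta_j)$ of $\prod_iH_{1,e_i}$, generic over $k_0$, such that $(\theta_1\circ\dots\circ\theta_j)^*Y$ is totally of general type.
\end{lemma}

\begin{proof}
We use induction on the largest dimension of a horizontal component of $Y$. A subvariety which is not horizontal lies in a fiber, and is of general type. So if there is no horizontal component, we take $j=0$.

Otherwise, let $f\colon Z\to\PP^1$ run over smooth projective models of the horizontal components. By \ref{lem.pluri}, the classes $K_{Z/\PP^1}-\frac2e f^*\cO(1)$ are big when $e$ is large. Let $\theta_1\in H_{1,e}$ be very general, and in particular generic over $k_0$. Its branch values avoid the critical values of $f$. Hence $\theta_1^*Z$ is smooth, and its canonical class is the pull-back of the class above. So all horizontal components of $Y_1:=\theta_1^*Y$ are of general type. By (L2), there is a closed subset $Y_1'\subset Y_1$, with horizontal components of smaller dimension, which contains every subvariety of $Y_1$ that is not of general type.

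By \ref{lem.nolift}, $Y_1$ is admissible, and hence so is $Y_1'$. Apply the induction hypothesis to $Y_1'$ and $k_0(\theta_1)$. We obtain $\theta=\theta_2\circ\dots\circ\theta_j$ such that $\theta^*Y_1'$ is totally of general type. A subvariety of $\theta^*Y_1$ not contained in $\theta^*Y_1'$ is generically finite over a variety of general type, and so is also of general type.
\end{proof}

The next lemma is a form of the uniformity theorem of Abramovich and Voloch \cite{AV}. We include a proof since our hypothesis concerns only the generic fiber.

\begin{lemma}\label{lem.uniform}
Assume {\rm (L1)}. Let $P$ be a variety over a number field $K$, and let $\cY\to P$ be quasi-projective. Suppose that the fiber over some complex point of $P$, generic over $K$, is totally of general type. Then there are a dense open subset $P^\circ\subset P$ and an integer $N$ such that $|\cY_p(K)|\leq N$ for all $p\in P^\circ(K)$.
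\end{lemma}

\begin{proof}
Suppose not. Since $P$ has only countably many closed subsets, there is a sequence $p_\nu\in P(K)$ which eventually leaves every proper closed subset and satisfies $|\cY_{p_\nu}(K)|\geq\nu$. Let $\cK$ be a non-principal ultrapower of $K$. The sequence defines a point $p\in P(\cK)$ above the generic point of $P$, and $\cY_p(\cK)$ is infinite.

Let $W$ be a component of positive dimension of the Zariski closure of $\cY_p(\cK)$. It has dense $\cK$-points, and so is geometrically integral. It descends to a variety $W_0$ over a finitely generated field $M$ with $K(P)\subset M\subset\cK$. Embedding $M$ in $\C$ over $K(P)$, we see that $W_0$ is of general type.

Let $n\geq 1$. Each of the countably many dense open subsets of $W_0^n$ has a $\cK$-point. As $\cK$ is $\aleph_1$-saturated, some $\cK$-point lies in all of them. So the function field $M(W_0^n)$ embeds in $\cK$ over $K$, and a $K$-variety with this function field has dense $K$-points. This variety is birational to the $n$-th fibered power of a family of varieties of general type and positive dimension. By Abramovich's theorem (\cite{Abr}, 0.1), for large $n$ it dominates a variety of general type and positive dimension, after a finite extension of $K$. This contradicts (L1).
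\end{proof}

\begin{emp}\label{proof.fibers}
\emph{Proof of Theorem} \ref{thm.fibers}. Let $S:=\pi(Y(K))$. The morphism $Y_\C\to\A^m\subset\PP^m$ is admissible. By \ref{lem.nolift} and \ref{lem.basechange}, there is a product
$$P=H_{m,e}\times H_{1,e_1}\times\dots\times H_{1,e_j}$$
with the following property. For $p=(\phi,\theta_1,\dots,\theta_j)\in P$, write $\Phi_p:=\phi\circ\theta_1\circ\dots\circ\theta_j$. Then $\Phi_p^*Y$ is totally of general type for some complex point $p$ which is generic over $K$. By \ref{lem.uniform}, there are $P^\circ$ and $N$ such that
$$|\{s\in\PP^1(K):\Phi_p(s)\in S\}|\leq N\qquad\text{for all }p\in P^\circ(K).$$

The transformations $x\mapsto qx+b$ of $\A^m$ extend to $\PP^m$, and act on $P$ through its first factor. We write this action as $p\mapsto qp+b$. Since $P(K)$ is dense, we can fix $p\in P^\circ(K)$ such that the image of $\Phi_p$ meets $\A^m$. Let $J\geq 1$, and choose distinct $s_1,\dots,s_J\in\PP^1(K)$ with $\Phi_p(s_i)\in\A^m$. We have $qp\in P^\circ$ for all but finitely many $q$. Choose such a positive integer $q$ for which all $v_i:=q\Phi_p(s_i)$ lie in $\cO_K^m$.

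For $b\in\cO_K^m$ outside a proper closed subset of $\A^m$, we have $qp+b\in P^\circ$. Then $b+v_i\in S$ for at most $N$ indices $i$. Summing over $b$ in a large cube, we find that the upper density of $S\cap\cO_K^m$ is at most $N/J$. Since $J$ is arbitrary, the theorem follows. \qed
\end{emp}

\section{Subvarieties of large dimension}\label{sec.large}

In this section we work over $\C$ and do not use (L). We prove the result quoted in \ref{pro.special}.

\begin{theorem}\label{thm.large}
Let $g\geq2$ and $d\geq 2g+3$. Every subvariety $Z\subset M_{g,d}$ of dimension at least $15g-2$ is of general type.
\end{theorem}

This is a quantitative form of the correlation theorem of \cite{CHM}. Linear growth in $g$ is necessary, because the hyperelliptic locus in $M_{g,4g+4}$ is rational \cite{Cas} and has dimension $6g+3$. The divisor used in \ref{step.lambda} is the one that Logan \cite{Log} used on $\overline M_{g,d}$ itself. To control the fibers which are not semi-stable, we work with the minimal regular model as well as the stable model.

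\begin{emp}\label{setup}
Let $V$ be a resolution of the closure of $Z$ in $\overline M_{g,d}$, and let $(X,P_1,\dots,P_d)$ be the tautological pointed curve over $\C(V)$. Spread out the minimal regular models of $X$ at the points of codimension one. This gives a proper flat family $f\colon\cX\to V^\circ$, with $\cX$ regular and $V\setminus V^\circ$ of codimension at least $2$. We shrink $V^\circ$ in codimension $2$ as needed. The $P_i$ extend to sections, which lie in the smooth locus of $f$.

Let $\omega:=\omega_{\cX/V^\circ}$, and let $\Delta\subset V$ be the reduced divisor of singular fibers. We have divisor classes on $V$
$$D_i:=c_1(P_i^*\omega),\qquad\lambda:=c_1(f_*\omega),\qquad\kappa:=c_1(\langle\omega,\omega\rangle),$$
where $\langle\ ,\ \rangle$ is the Deligne pairing. We write $\alpha\succeq\beta$ when $\alpha-\beta$ is pseudo-effective.

Let $\cN\subset T_{V^\circ}(-\log\Delta)$ be the subbundle which is generically the kernel of the Kodaira--Spencer map of the unpointed curve $X$. Let $\cQ$ be the quotient. Since $h^1(T_X)=3g-3$, the rank $r$ of $\cN$ satisfies
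$$r\geq 12g+1.$$
A rational section $v$ of $\cN$ lifts to a unique derivation $\tilde v$ of $\cO_X$. The difference $dP_i(v)-\tilde v|_{P_i}$ is a rational section of $P_i^*\omega^{-1}$. Since $Z$ is a subvariety of $M_{g,d}$, the resulting map from $\cN$ to $\bigoplus_{i=1}^dP_i^*\omega^{-1}$ is injective at the generic point. After renumbering, its first $r$ components define a generic isomorphism
$$\mu\colon\cN\dashrightarrow\bigoplus_{i=1}^rP_i^*\omega^{-1}.$$
So on a general fiber of $Z\to M_g$, the points $P_1,\dots,P_r$ are in general position on the curve and determine the other points up to finitely many choices. Put $D:=D_1+\dots+D_r$.

Finally, choose a finite Galois cover $\rho\colon V'\to V$, with $V'$ normal, over which the pointed curve extends to a stable pointed curve. Forgetting the markings and stabilizing, we get a stable curve $f'\colon\cX'\to V'$ of genus $g$, with sections $P'_i$ that may meet each other and the nodes. Define $\omega'$, $D_i'$ and $\kappa'$ as above. For a prime divisor of $V$ with local ring $R$, we write $R'$ for the integral closure of $R$ in $\C(V')$.
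\end{emp}

\begin{lemma}\label{step.compare}
The class $\kappa$ is pseudo-effective, and $D$ is big.
\end{lemma}

\begin{proof}
Given $R$, let $\cY/R'$ be a regular model dominating both $\cX_{R'}$ and $\cX'_{R'}$. On $\cY$, the pull-backs of $\omega$ and $\omega'$ are related by $\omega=\omega'(C)$ for a vertical divisor $C$. We claim that $C$ is effective. Since $\cX'_{R'}$ has only rational double points, a global section of $\omega'^{\otimes3}$ gives a section of $\omega_{\cY/R'}^{\otimes 3}$. The dualizing sheaf of the normalization of $\cX_{R'}$ is contained in the pull-back of $\omega$, so this is also a section of $\omega^{\otimes3}$. As $\omega'^{\otimes3}$ is globally generated, the claim follows.

Both $\omega$ and $\omega'$ are nef on the fibers, so $C\cdot(\omega+\omega')\geq0$. Also $C\cdot P_i\geq0$. These numbers are the multiplicities of divisors representing $\rho^*\kappa-\kappa'$ and $\rho^*D_i-D_i'$, which are therefore effective. The class $\kappa'$ is nef, being pulled back from an ample class on $\overline M_g$. This proves the first assertion.

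The class $D_i'$ is the pull-back of the relative dualizing class under the $i$-th map $V'\to\overline M_{g,1}$. That class is big on every closed subvariety of $\overline M_{g,1}$ which meets $M_{g,1}$ (\cite{Keel}, 0.4). Since $V'\to(\overline M_{g,1})^r$ is generically finite onto its image, $D'_1+\dots+D'_r$ is big. Hence so is $D$.
\end{proof}

\begin{lemma}\label{step.lambda}
We have $\frac{12g}{r}D\succeq12\lambda\succeq\Delta$.
\end{lemma}

\begin{proof}
Let $I\subset\{1,\dots,r\}$ have $g$ elements. No non-zero regular differential vanishes at $g$ general points, so $f_*\omega\to\bigoplus_{i\in I}P_i^*\omega$ is generically an isomorphism. Hence $\sum_{i\in I}D_i\succeq\lambda$. Averaging over $I$ gives the first inequality.

Noether's formula, in the local form due to Deligne and Saito \cite{Sai}, reads $12\lambda=\kappa+\sum_\Gamma e_\Gamma\Gamma$. Here $\Gamma$ runs over the components of $\Delta$, and $e_\Gamma$ is the topological Euler characteristic of a general fiber over $\Gamma$ minus $2-2g$. Since $g\geq 2$, we have $e_\Gamma\geq1$ (\cite{BHPV}, III.11.4). The second inequality now follows from \ref{step.compare}.
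\end{proof}

\begin{lemma}\label{step.log}
We have $K_V+\Delta\succeq D$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of a prime divisor of $V$, and let $v$ be a section of $T_{V^\circ}(-\log\Delta)$ over $R$. We claim the following.
\begin{enumerate}[\rm (i)]
\item The Kodaira--Spencer class of $v$ lies in the free $R'$-module $H^1(\cX'_{R'},\omega'^{-1})$.
\item If this class is zero, then $\tilde v$ is regular on $\cX_R$.
\end{enumerate}
Both are clear when $\cX_R$ is smooth over $R$. Otherwise $v$ preserves the maximal ideal of $R$, and so extends to a derivation of $R'$ which preserves its maximal ideals. It then lifts to $\cX'_{R'}$ locally in the \'etale topology. Indeed, at a node $xy=\tau^a$, with $\tau$ a uniformizer, we can send $x$ to $a\,v(\tau)\tau^{-1}x$ and $y$ to $0$. The local lifts form a torsor under $\omega'^{-1}$, whose class gives (i).

If this class is zero, then $\tilde v$ is regular on $\cX'_{R'}$. By uniqueness it is Galois invariant, so it is regular on the quotient of $\cX'_{R'}$ by the Galois group. This quotient is a normal model of $X$ over $R$. It can be desingularized by repeatedly blowing up singular points and normalizing \cite{Lip}. In characteristic $0$, a derivation preserves the ideal of an isolated singular point \cite{Sei2}, and so lifts to the blow-up. It also extends to the normalization \cite{Sei1}. Hence $\tilde v$ is regular on some regular model, which dominates $\cX_R$. So $\tilde v$ is regular on $\cX_R$ in codimension one, and therefore everywhere. This proves (ii).

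By (ii), the map $\mu$ of \ref{setup} is regular on $V^\circ$. Taking its determinant gives $-c_1(\cN)\succeq D$.

By (i), $\rho^*\cQ$ is a subsheaf of $R^1f'_*\omega'^{-1}$ over $\rho^{-1}(V^\circ)$. The dual of the latter is $f'_*\omega'^{\otimes2}$, which is a nef vector bundle on $V'$ (\cite{Kol}, 4.3). Extend $\det\cQ$ to a line bundle on $V$. Since $V'$ is normal, we obtain a non-zero map from an exterior power of this nef bundle to $\rho^*\det\cQ^{-1}$. Hence $-c_1(\cQ)\succeq0$. The lemma follows, as $K_V+\Delta=-c_1(\cN)-c_1(\cQ)$.
\end{proof}

\begin{emp}
\emph{Proof of Theorem} \ref{thm.large}. By \ref{step.log} and \ref{step.lambda},
$$K_V\succeq D-\Delta\succeq\Big(1-\frac{12g}{r}\Big)D.$$
Since $r>12g$ and $D$ is big, $K_V$ is big. \qed
\end{emp}

\section{The generic extension, and genus one}

We end with two complements. The first proves Conjecture 1.1 of \cite{LL} without using (L).

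\begin{proposition}\label{pro.generic}
Let $g\geq2$ and $d\geq30g$. Let $K:=k(t_1,\dots,t_d)$, where $k$ is a subfield of $\C$, and let $L:=K[x]/(x^d+t_1x^{d-1}+\dots+t_d)$. Then no curve of genus $g$ over $K$ has a new point over $L$.
\end{proposition}

\begin{proof}
By \ref{twist}, such a curve would give an $S_d$-equivariant rational map $\A^d_\C\dashrightarrow M_{g,d}$. Let $Z$ be the closure of its image. The kernel of the action of $S_d$ on $Z$ is a normal subgroup of order at most $84(g-1)$, and so is trivial. The essential dimension of $S_d$ is at least $\lfloor d/2\rfloor$ \cite{BR}, so $\dim Z\geq15g$. As $Z$ is unirational, this contradicts \ref{thm.large}.
\end{proof}

The second indicates that the hypothesis $g\geq 2$ is needed in \ref{thm.main}. As in \cite{LL}, 4.4, we use the Parity Conjecture, which asserts that the root number $w(E/k)$ of an elliptic curve over a number field $k$ equals $(-1)^{\operatorname{rank}E(k)}$.

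\begin{proposition}\label{pro.parity}
Assume the Parity Conjecture, and let $d\geq2$. Then for almost all monic $f\in\Z[x]$ of degree $d$, some elliptic curve over $\Q$ has a new point over $L:=\Q[x]/(f)$.
\end{proposition}

\begin{proof}
Outside a thin set, $f$ has Galois group $S_d$ and its discriminant has odd valuation at some prime larger than $d$. If $d$ is odd, let $p$ be such a prime. If $d$ is even, let $p$ be any odd prime unramified in $L$. Let $f_1,\dots,f_s$ be the residue degrees of $L$ above $p$. As $p$ is at most tamely ramified, the discriminant of $L$ has valuation $d-\sum f_i$ at $p$. So in both cases $\sum f_i$ is even.

Let $E/\Q$ have multiplicative reduction at $p$. Choose a prime $q\equiv1\pmod 8$ which is not a square modulo $p$, and is a non-zero square modulo every other odd prime of bad reduction. Let $E'$ be the quadratic twist of $E$ by $q$. We compare local root numbers, using the formulas in \cite{Dok}. At a place not above $p$ or $q$, the two curves are isomorphic or both have good reduction. At a place above $q$, both root numbers are $1$, because $E$ has good reduction and $-1$ is a square in $\Q_q$. At a place above $p$, the twist exchanges split and non-split reduction, and so changes the sign, exactly when the residue degree is odd.

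Hence $w(E'/\Q)=-w(E/\Q)$ and $w(E'/L)=w(E/L)$. One of the two curves thus has different root numbers over $\Q$ and over $L$, so its rank grows in $L$. Since $\Q$ is the only proper subfield of $L$, this curve has a new point over $L$.
\end{proof}

\end{document}
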